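\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\heading}[1]{\medskip\noindent{\bf #1}}

\title{An Elementary Proof of the $(p,q)$-Theorem\\ for Splitting Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-flat {\it $\alpha$-splits} a finite set $P\subset\reals^d$ if every closed half-space containing the flat holds at least $\alpha|P|$ points of $P$. Suppose that among any $p$ members of a family of such sets, some $q>(k+1)(d-k)$ are $\alpha$-split by a common $k$-flat. Portal and Rubin showed that a bounded number of $k$-flats then suffice to $(\alpha-\epsilon)$-split the family. Their proof relies on quantifier elimination, the Milnor--Thom bounds, and Matou\v{s}ek's $(p,q)$-theorem for bounded VC-dimension.

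We give a proof of about two pages that invokes none of these results. Beyond elementary linear algebra and convexity, it uses only the $\epsilon$-approximation theorem and the minimax theorem. We also remove simplicial partitions from the proof of the companion theorem for hyperplanes, and show that $\epsilon$ cannot be taken to be $0$ for any $k\geq1$.
\end{abstract}

\section{Introduction}

By a {\it $k$-flat} we mean a $k$-dimensional affine subspace of $\reals^d$, where $0\le k\le d-1$. Throughout, families are finite, point sets are finite and non-empty, and $[n]=\{1,\dots,n\}$.

One hyperplane can bisect $d$ point sets in $\reals^d$, by the Ham-Sandwich Theorem \cite{ST}, and one $k$-flat can pass deep inside $k+1$ point sets, by the Central Transversal Theorem \cite{Dol,ZV}. For a large family no bounded number of flats is enough, as singletons in general position show. Portal and Rubin \cite{PR} found a Helly-type condition under which a bounded number does suffice. The purpose of this paper is to give a simpler proof of their theorem.

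\heading{The $\bm{(p,q)}$-theorems for convex sets.}
Let $p\ge q\ge d+1$. Alon and Kleitman \cite{AKl} proved that a family of non-empty convex sets in $\reals^d$, in which any $p$ members include $q$ with a common point, can be pierced by a bounded number of points. There is an analogue for hyperplanes.

\begin{theorem}[Alon and Kalai \cite{AKa}]\label{thm:AK}
For all $p\ge q\ge d+1$ there is a number $C(p,q,d)$ as follows. Suppose that any $p$ members of a family of non-empty compact convex sets in $\reals^d$ include $q$ that are met by one hyperplane. Then some $C(p,q,d)$ hyperplanes together meet all the members.
\end{theorem}

For flats of dimension $1\le k\le d-2$ the corresponding statement is false \cite{AKMM}.

\heading{Splitting point sets and the $\bm{(p,q,\alpha)}$-property.}
The {\it depth} of a flat $\tau$ in a point set $P$ is
\[
\depth(\tau,P)=\min_H\frac{|P\cap H|}{|P|},
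\]
where $H$ ranges over the closed half-spaces whose boundary contains $\tau$. We use the same definition for finite sequences of points, counted with multiplicity. The flat {\it $\alpha$-splits} $P$ if $\depth(\tau,P)\ge\alpha$, and a collection of flats $\alpha$-splits $P$ if one of its elements does. A family of point sets has the {\it $(p,q,\alpha)$-property} with respect to $k$-flats if any $p$ of its members include $q$ that are $\alpha$-split by a common $k$-flat.

\heading{Our results.}
We reprove both theorems of \cite{PR}. The first concerns hyperplanes, and was obtained there with $\alpha/(2d+3)$ in place of $\alpha/(d+1)$.

\begin{theorem}[cf.\ {\cite[Theorem 1.3]{PR}}]\label{thm:hyp}
Let $p\ge q\ge d+1$ and $0<\alpha\le 1/2$. If a family of $n\ge p$ point sets in $\reals^d$ has the $(p,q,\alpha)$-property with respect to hyperplanes, then some collection of at most $C(p,q,d)$ hyperplanes $\frac{\alpha}{d+1}$-splits all its members.
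\end{theorem}

The second is the main theorem, and covers flats of every dimension.

\begin{theorem}[cf.\ {\cite[Theorem 1.4]{PR}}]\label{thm:flats}
Let $0\le k\le d-1$, $p\ge q\ge (k+1)(d-k)+1$, and $0<\epsilon<\alpha\le1/2$. There is an integer $C=C(p,q,d,k,\epsilon)$ for which the following holds.

Let $\PP=\{P_1,\dots,P_n\}$ be a family of $n\ge p$ point sets in $\reals^d$ with the $(p,q,\alpha)$-property with respect to $k$-flats. Then some collection of at most $C$ $k$-flats $(\alpha-\epsilon)$-splits every member of $\PP$ that has an $(\alpha-\epsilon)$-splitting $k$-flat at all.
\end{theorem}

\begin{rem}
The closing proviso is left out in \cite{PR}, but it is needed. Take $d=2$, $k=0$, three sets of the form $\{x,-x\}$, and the vertex set of a triangle. This family has the $(4,3,\frac12)$-property, yet no point has depth above $1/3$ in its last member. The proviso costs nothing: whenever $\PP$ can be $(\alpha-\epsilon)$-split by any number of $k$-flats, the theorem splits all of $\PP$ by $C$ of them.
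\end{rem}

\heading{What is simplified.}
The proof of Theorem \ref{thm:flats} in \cite{PR}, the only earlier one that we know, first describes the splitting hyperplanes of a small sample by a semi-algebraic set. It passes from hyperplanes to $k$-flats by Tarski's quantifier elimination, and bounds the resulting dual shatter function by the theorem of Oleinik, Petrovskii, Milnor and Thom. It then applies Matou\v{s}ek's $(p,q)$-theorem \cite{Mat}, which in turn rests on his fractional Helly theorem, linear programming duality, and $\epsilon$-nets.

We treat $k$-flats directly. The depth of a flat in a sample can be read off from the signs of the minors of one explicit matrix, so there is no quantifier to eliminate. The sign patterns are counted in two paragraphs by polynomial interpolation, with no homology and no B\'ezout theorem. Finally, one random experiment gives exactly the weighted statement that the minimax theorem requires, so we need neither a fractional Helly theorem nor the duplication of sets. As for Theorem \ref{thm:hyp}, we deduce it from Theorem \ref{thm:AK} as in \cite{PR}, but without the simplicial partitions that take up most of that deduction.

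\heading{Related work.}
The outline of the proof is inherited, and our contribution is the direct route through it. Replacing each set by an $\epsilon$-approximation, and working with $(k+1)(d-k)$ parameters, is the idea of Portal and Rubin. Duality followed by sampling is the scheme of Alon and Kleitman \cite{AKl}. The form used here, with minimax and $\epsilon$-approximations, appears in Moran and Yehudayoff \cite{MY} and in Chernikov's recent quantitative version of Matou\v{s}ek's theorem \cite[Section 2]{Che}, which still passes through the fractional Helly theorem. The count of isolated $q$-tuples in Lemma \ref{lem:heavy} is adapted from Matou\v{s}ek's proof in \cite{Mat}.

That signs of minors determine convex dependences is a basic fact about oriented matroids \cite{OM}. Lemma \ref{lem:signs} is a weak form of the bound of Warren \cite{War} and of Pollack and Roy \cite{PoR}. The shift by $\pm\eta$ in its proof is the usual one from that literature, and the perturbation by high even powers is borrowed from the critical point method \cite[Ch.~12]{BPR}.

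\heading{Paper organization.}
Section \ref{sec:prelim} lists the textbook facts that we use. Sections \ref{sec:hyp} and \ref{sec:flats} prove Theorems \ref{thm:hyp} and \ref{thm:flats}, respectively; the latter section uses neither the former nor Theorem \ref{thm:AK}. Section \ref{sec:concl} shows that the loss in depth is unavoidable, which answers a question from \cite{PR}.

\section{Preliminaries}\label{sec:prelim}

We use the separation theorem and Carath\'eodory's theorem freely; see \cite{Lec} for background. The next result is needed only for Theorem \ref{thm:hyp}.

\begin{theorem}[Centerpoint theorem \cite{Rado}]\label{thm:center}
Every point set $B\subset\reals^d$ has a point $c(B)\in\conv B$ such that each closed half-space containing $c(B)$ contains at least $|B|/(d+1)$ points of $B$.
\end{theorem}

\heading{VC-dimension and approximations.}
A family $\FF$ of subsets of $Y$ {\it shatters} $T\subseteq Y$ if every subset of $T$ has the form $T\cap F$ with $F\in\FF$. Its {\it VC-dimension} is the largest size of a shattered set. By Radon's lemma, the closed half-spaces of $\reals^d$ have VC-dimension at most $d+1$.

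\begin{theorem}[$\epsilon$-approximation theorem \cite{VC}]\label{thm:VC}
For $v\ge1$ and $0<\delta\le1/2$ put $\sigma(v,\delta)=\lceil c\,v\delta^{-2}\ln(v/\delta)\rceil$, where $c$ is a suitable absolute constant. Let $\nu$ be a probability measure on a finite set $Y$, and let $\FF\subseteq 2^Y$ have VC-dimension at most $v$. Then there is a sequence of $\sigma(v,\delta)$ elements of $Y$, repetitions allowed, such that for every $F\in\FF$ the fraction of its terms in $F$ differs from $\nu(F)$ by less than $\delta$.
\end{theorem}

\heading{Duality.}
We use von Neumann's theorem for the incidence matrix of a set system.

\begin{theorem}[Minimax theorem \cite{vN}]\label{thm:minimax}
Let $I$ and $Y$ be finite non-empty sets, and let $F_i\subseteq Y$ for $i\in I$. Then
\[
\min_\mu\ \max_{y\in Y}\ \mu\{i\in I: y\in F_i\}=\max_\nu\ \min_{i\in I}\ \nu(F_i),
\]
where $\mu$ and $\nu$ range over the probability measures on $I$ and on $Y$, respectively.
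\end{theorem}

\section{Proof of Theorem \ref{thm:hyp}}\label{sec:hyp}

As in \cite{PR}, we replace each point set by a convex hull of centerpoints. We take the centerpoints of all its large subsets.

\begin{lemma}\label{lem:core}
For a point set $P\subset\reals^d$, let $S(P)=\conv\{c(B): B\subseteq P,\ |B|\ge\alpha|P|\}$. Every hyperplane that $\alpha$-splits $P$ meets $S(P)$, and every hyperplane that meets $S(P)$ $\frac{\alpha}{d+1}$-splits $P$.
\end{lemma}

\begin{proof}
A hyperplane meets $S(P)$ if and only if each of its closed sides contains one of the points $c(B)$. A closed side with at least $\alpha|P|$ points of $P$ contains the centerpoint of these points. Conversely, a closed side containing some $c(B)$ has at least $|B|/(d+1)\ge\alpha|P|/(d+1)$ points of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
By the first half of Lemma \ref{lem:core}, the non-empty polytopes $S(P)$ of the members satisfy the hypothesis of Theorem \ref{thm:AK}. By the second half, the hyperplanes given by that theorem $\frac{\alpha}{d+1}$-split every member.
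\end{proof}

\section{Proof of Theorem \ref{thm:flats}}\label{sec:flats}

Put $r=d-k$ and $D=(k+1)r$, and write the points of $\reals^d$ as pairs $(u,w)\in\reals^k\times\reals^r$. An affine map $X:\reals^k\to\reals^r$ has $D$ coefficients, so we regard it as a point of $\reals^D$. Its graph is a $k$-flat, which we denote by $\tau_X$. All the geometry in the proof is contained in the following count.

\begin{lemma}\label{lem:count}
Let $s,m\ge1$ be integers, and let $K=5r(s+1)^r$.
\begin{enumerate}
\item[(i)] For fixed $A_1,\dots,A_m\in(\reals^d)^s$, the vector $\bigl(\depth(\tau_X,A_j)\bigr)_{j\in[m]}$ takes at most $(Km)^D$ values as $X$ ranges over $\reals^D$.
\item[(ii)] For fixed $X_1,\dots,X_m\in\reals^D$, the vector $\bigl(\depth(\tau_{X_j},A)\bigr)_{j\in[m]}$ takes at most $(Km)^{ds}$ values as $A$ ranges over $(\reals^d)^s$.
\end{enumerate}
\end{lemma}

We derive it from a bound on sign patterns.

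\begin{lemma}\label{lem:signs}
Let $f_1,\dots,f_t$ be real polynomials on $\reals^\ell$ of degree at most $r$. Then the vector $(\sgn f_i(x))_{i\in[t]}\in\{-1,0,1\}^t$ takes at most $(4rt+1)^\ell$ values.
\end{lemma}

\begin{proof}
Let $Y\subset\reals^\ell$ consist of one point for each value, and take $\eta>0$ smaller than all the non-zero numbers $|f_i(y)|$ with $y\in Y$. Put $N=4rt$ and
\[
g=\prod_{i=1}^t(f_i^2-\eta^2)^2,\qquad G=g-\theta\sum_{j=1}^\ell x_j^{N+2}.
\]
As $g>0$ on $Y$, we can fix $\theta>0$ so small that $G>0$ on $Y$. The open set $\{G>0\}$ is bounded, because $\deg g\le N$ and $N$ is even. On a path between two points of $Y$ some $f_i$ takes the value $\eta$ or $-\eta$, and there $G\le 0$. Thus the points of $Y$ lie in different components of $\{G>0\}$. Maximizing $G$ over each of these components gives a set $Z$ of $|Y|$ critical points of $G$.

On $Z$ we have, for every $j$,
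\[
x_j^{N+1}=\frac{1}{\theta(N+2)}\,\frac{\partial g}{\partial x_j},
\]
and the right side has degree less than $N$. So a monomial with an exponent above $N$ agrees on $Z$ with a polynomial of smaller total degree. By induction, every polynomial agrees on $Z$ with a linear combination of the $(N+1)^\ell$ monomials whose exponents are all at most $N$. Since every function on the finite set $Z$ is the restriction of a polynomial, $|Y|=|Z|\le(N+1)^\ell$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
For $A=((u_1,w_1),\dots,(u_s,w_s))$, let $M(X,A)$ be the $r\times s$ matrix with columns $z_j=w_j-X(u_j)$. We claim that the signs of its minors, of all orders, determine $\depth(\tau_X,A)$.

The closed half-spaces whose boundary contains $\tau_X$ are the sets $\{(u,w):\langle a,w-X(u)\rangle\ge0\}$ with $a\in\reals^r\setminus\{0\}$. Hence, by separation,
\[
\depth(\tau_X,A)=1-\frac1s\max\bigl\{|B| : B\subseteq[s],\ 0\notin\conv\{z_j:j\in B\}\bigr\}.
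\]
By Carath\'eodory's theorem for cones, $0\in\conv\{z_j:j\in B\}$ if and only if, for some $j\in B$ and some possibly empty $L\subseteq B\setminus\{j\}$, the columns indexed by $L$ are linearly independent and $-z_j$ is a non-negative combination of them. Knowing which minors vanish, we know whether these columns are independent and have $z_j$ in their span. If so, Cramer's rule, applied to $|L|$ rows on which they have a non-zero minor, gives the signs of the coefficients from the signs of the minors. This proves the claim.

The matrix has $\binom{r+s}{r}-1\le(s+1)^r$ minors. Its entries are affine in $X$ when $A$ is fixed, and affine in $A$ when $X$ is fixed. So in either part of the lemma, the vector is determined by the signs of at most $m(s+1)^r$ polynomials of degree at most $r$. Apply Lemma \ref{lem:signs} with $\ell=D$ for (i), and with $\ell=ds$ for (ii).
\end{proof}

\heading{From counting to splitting.}
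Let $\PP$ be as in Theorem \ref{thm:flats}. Decreasing $q$ preserves the hypothesis, so we assume $q=D+1$. Call a non-empty set $S\subseteq[n]$ {\it splittable} if some $k$-flat $\alpha$-splits all the $P_i$ with $i\in S$. Fix one such flat $\tau(S)$ for each splittable $S$, and let $W$ be the finite set of the chosen flats. A generic $r$-dimensional subspace is complementary to all their directions, so after a linear change of coordinates every flat of $W$ has the form $\tau_X$.

Let $I$ be the set of indices $i$ for which $\{i\}$ is splittable. Any $p$ indices include one from $I$, so $I\neq\emptyset$ and fewer than $p$ indices lie outside $I$. For each $i\notin I$ we spend one flat that $(\alpha-\epsilon)$-splits $P_i$, if there is one. It remains to deal with $I$.

Let $s=\sigma(d+1,\epsilon/2)$. Theorem \ref{thm:VC}, applied to half-spaces and the uniform measure on $P_i$, gives $A_i\in(\reals^d)^s$ such that $|\depth(\tau,A_i)-\depth(\tau,P_i)|<\epsilon/2$ for every flat $\tau$. For $i\in I$ put
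\[
F_i=\{\tau\in W:\depth(\tau,A_i)\ge\alpha-\epsilon/2\}.
\]
Then $\tau(S)\in F_i$ whenever $i\in S$, and every flat in $F_i$ $(\alpha-\epsilon)$-splits $P_i$. So we need a small subset of $W$ that meets every $F_i$. With $K$ as in Lemma \ref{lem:count}, set
\[
m=3(pq)^qK^D .
\]

\begin{lemma}\label{lem:heavy}
For every probability measure $\mu$ on $I$, some $\tau\in W$ satisfies $\mu\{i:\tau\in F_i\}\ge1/m$.
\end{lemma}

\begin{proof}
Suppose not, and draw $i_1,\dots,i_m$ independently from $\mu$. Call a $q$-element set $J\subseteq[m]$ {\it good} if $S_J=\{i_j:j\in J\}$ is splittable, and {\it isolated} if $J=\{j\in[m]:\tau\in F_{i_j}\}$ for some $\tau\in W$. By Lemma \ref{lem:count}(i), there are never more than $(Km)^D$ isolated sets.

Any $pq$ of the draws include either $q$ equal indices or $p$ distinct ones. In both cases the corresponding $pq$ positions contain a good set. By double counting, the number of good sets is always at least
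\[
\binom mq\Big/\binom{pq}q\ \ge\ \Bigl(\frac m{pq}\Bigr)^q .
\]

Now fix $J$, and condition on values of $(i_j)_{j\in J}$ that make it good. This determines the flat $\tau(S_J)$, which lies in $F_{i_j}$ for all $j\in J$. For each of the other $j$, independently, it lies in $F_{i_j}$ with probability less than $1/m$. So $J$ is isolated with conditional probability at least $(1-1/m)^{m-1}>1/3$. Summing over $J$, the expected number of isolated sets exceeds
\[
\frac13\Bigl(\frac m{pq}\Bigr)^{q}=\frac{m}{3(pq)^q}\,m^D=(Km)^D,
\]
a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{thm:flats}. By Lemma \ref{lem:heavy} and Theorem \ref{thm:minimax}, there is a probability measure $\nu$ on $W$ with $\nu(F_i)\ge1/m$ for all $i\in I$. By Lemma \ref{lem:count}(ii), the VC-dimension of $\{F_i:i\in I\}$ is at most the largest integer $v$ with $2^v\le(Kv)^{ds}$. Theorem \ref{thm:VC} with $\delta=1/m$ therefore gives a sequence of $\sigma(v,1/m)$ flats of which every $F_i$ contains a positive fraction. These flats $(\alpha-\epsilon)$-split every $P_i$ with $i\in I$. The theorem follows with
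\[
C=\sigma(v,1/m)+p,
\]
which depends only on $p,d,k$ and $\epsilon$. \qed

\section{Concluding Remarks}\label{sec:concl}

For fixed $d$, the numbers $s,K,m$ and $v$ above are bounded by polynomials in $p$ and $1/\epsilon$. Thus the proof gives $C\le(p/\epsilon)^{O_d(1)}$.

Depth is lost in only one step, the passage from $P_i$ to $A_i$. Portal and Rubin \cite[Section 5]{PR} ask whether the loss can be avoided for hyperplanes, and expect that it cannot for $1\le k\le d-2$. The following example, which is independent of the proofs above, shows that at $\alpha=1/2$ it is unavoidable for every $k\ge1$.

\begin{proposition}
Let $1\le k\le d-1$ and $n\ge q\ge k+1$. There are $n$ point sets in $\reals^d$ such that any $q$ of them, but no $q+1$ of them, are $\frac12$-split by a common $k$-flat. In particular, at least $n/q$ flats are needed to $\frac12$-split them all.
\end{proposition}

\begin{proof}
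Assume first that $k=d-1$. Take pairwise non-parallel hyperplanes $h_J$, one for each $q$-element set $J\subseteq[n]$. We build disjoint sets $P_1,\dots,P_n$ point by point. Each point is chosen from an open subset of a {\it host}, which is either $\reals^d$ or some $h_J$. We always choose it off all the hyperplanes $h_{J'}$ and all the flats spanned by earlier points, except those that contain its host.

Start $P_i$ with one point on each $h_J$ with $i\in J$. All its further points have host $\reals^d$. If necessary, add a point to make $|P_i|$ odd. For $J\ni i$, the numbers of points of $P_i$ on the two open sides of $h_J$ now differ by an even number. If this number is not zero, take a line on the side with fewer points that is parallel to $h_J$ and to no other $h_{J'}$. Add two points near this line, far out in opposite directions. The difference for $h_J$ drops by two, and the other differences do not change, since every other $h_{J'}$ separates the two new points. Repeat until every $h_J$ with $i\in J$ $\frac12$-splits $P_i$.

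Each $h_J$ contains exactly $q$ of the chosen points. The chosen points on any other hyperplane are affinely independent, so there are at most $d\le q$ of them. A hyperplane that $\frac12$-splits a set of odd size contains one of its points. Hence no hyperplane $\frac12$-splits $q+1$ of the sets.

For general $k$, carry out this construction in $\reals^{k+1}\subseteq\reals^d$. A closed half-space of $\reals^d$ whose boundary contains $h_J$ includes a closed side of $h_J$ in $\reals^{k+1}$, so $h_J$ still $\frac12$-splits its $q$ sets. Conversely, every $k$-flat $\tau$ lies in $h\times\reals^{d-k-1}$ for some hyperplane $h$ of $\reals^{k+1}$, and $h$ then $\frac12$-splits every $P_i$ that $\tau$ does.
\end{proof}

Thus, for $k\ge1$, the best constant $C$ in Theorem \ref{thm:flats} tends to infinity as $\epsilon\to0$. We do not know its true order of growth.

\end{document}
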